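# The exact detection boundary for testing stationarity in high-dimensional locally stationary processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a departure from second order stationarity can be detected in a $d$-variate time series of length $T$, where $d\to\infty$ and $d=o(T)$. The stationary dynamics form an unknown VAR($\infty$) model without sparsity. The non-stationarity acts on finitely many unknown directions, with an unknown profile in time and frequency. The answer is given by an explicit index $\kappa$. We construct a statistic which needs neither a window length nor a bootstrap and converges to $2$ under the null hypothesis, also for non-Gaussian innovations. If $\kappa>1$, it yields a consistent test and an estimator correlated with the non-stationary directions. If $\kappa<1$, both tasks are impossible for Gaussian data, even when only the directions are unknown. The boundary $\kappa=1$ holds uniformly over a ball of smoothness $s$ if $d\ge T^a$ with $a>1/(2s+1)$, and this exponent is sharp.

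AMS subject classification: 62M10, 62M15, 62G10, 60B20

Keywords and phrases: locally stationary processes, test for stationarity, minimax detection boundary, phase transition, stationary subspace analysis

## 1 Introduction

Most methods for multivariate time series presuppose a dependence structure that does not change over time. Within the locally stationary framework of Dahlhaus (1997), this assumption can be checked nonparametrically by asking whether the spectral density $f(u,\lambda)$ depends on the rescaled time $u$.

Many such tests are available [see Paparoditis (2009), Preuß et al. (2013), Jentsch and Subba Rao (2015), Jin et al. (2015), Bücher et al. (2020) or Ding and Zhou (2023)]. Their local power can depend heavily on window lengths and bandwidths [see Paparoditis and Preuß (2016)]. Puchstein and Preuß (2013) removed these parameters from a multivariate test statistic, calibrated it by an autoregressive bootstrap, and asked which components are responsible for a rejection. A related question underlies stationary subspace analysis [see von Bünau et al. (2009) and Sundararajan et al. (2019)]. In these works the dimension is fixed or plays no role in the asymptotics.

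For growing dimension, Moen (2024) obtained minimax rates for a single covariance break in independent data, and Dörnemann and Paul (2024) studied breaks in supercritical spikes. Exact thresholds are known for spiked random matrices [see Baik et al. (2005), Onatski et al. (2013) and Perry et al. (2018)]. They have recently been extended to several Gaussian matrices with related spikes [see Rossetti and Reeves (2023), Yang et al. (2026) and Du et al. (2026)], and our index is the time series analogue of the signal-to-noise ratios in these papers. There, however, the number of matrices is fixed and no dynamics have to be estimated. We are not aware of a sharp threshold for testing stationarity in growing dimension.

Our first aim is to find this threshold and to attain it with a single test. The null hypothesis contains about $d^2$ unknown functions of the frequency, which cannot be estimated to within the size of the alternatives of interest. Nevertheless, not knowing them costs nothing, not even in the constant. The same holds for the number of non-stationary components and for their time-frequency profile. In particular, no choice of a window length could move the boundary.

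Our second aim is to locate the non-stationarity. We show that its directions can be estimated better than by guessing above the same threshold, and not below it.

Several ideas in the proofs are borrowed. Contrasts of autocovariances against orthonormal functions of time are used by Jin et al. (2015). The matrix behind our statistic is modelled on Lehner's (1999) formula and on the Bethe Hessian of Saade et al. (2014), and we control it with an inequality of Bandeira et al. (2023). The Gaussian coupling follows the martingale embedding idea of Eldan et al. (2020). The lower bounds use the second moment method [see Ingster and Suslina (2003) and Perry et al. (2018)].

Section 2 introduces the model and the index. Section 3 contains the test and the main results, Section 4 discusses their scope, and all proofs are collected in Section 5.

## 2 The set up

We write $\|\cdot\|$ for the operator norm, and $\|\cdot\|_F$ and $\langle\cdot,\cdot\rangle$ for the Frobenius norm and inner product. Throughout, $d=d_T$ satisfies
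$$\nu:=\min(d,T/d)\to\infty .$$
We observe the $\mathbb R^d$-valued vectors
$$X_t=\Psi_0\sum_{l\ge0}\psi_l\,\eta_{t-l},\qquad t=1,\dots,T,$$
where $\eta$ is white noise except in $r$ directions.

To describe $\eta$, write $k=(j,l)$ for $j\ge1$ and $l\in\mathbb Z$, and put $k^*=(j,-l)$ and $[k]=j(1+|l|)$. Given $r\times r$ matrices $B_k$ with $B_{k^*}=B_k^\top$, set
$$e_j(u)=\sqrt2\cos(\pi ju),\qquad u_t=\frac{t-1/2}{T},\qquad B_l(u)=\sum_{j\ge1}B_{j,l}\,e_j(u).$$
Let $\mathbf B$ be the block matrix with $\mathbf B_{t,t'}=B_{t-t'}(u_{\max(t,t')})$ for $1\le t,t'\le T$, and with zero blocks for all other $t,t'\in\mathbb Z$. For $U\in\mathbb R^{d\times r}$ with $U^\top U=I_r$, let $\mathbf B_U$ have the blocks $U\mathbf B_{t,t'}U^\top$.

**Assumption 2.1.** The constants $r\in\mathbb N$, $s>1/2$ and $L\ge2$ are fixed. Everything else may depend on $T$.

i) $\Psi_0$ is invertible, $\psi_0=I$, and the power series $\sum_l\psi_lz^l$ has an inverse $\sum_la_lz^l$ with
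$$\sum_{l\ge0}(1+l)^2(\|\psi_l\|+\|a_l\|)\le L .$$

ii) $\sum_k[k]^{2s}\|B_k\|_F^2\le L^2$.

iii) $\eta=F\xi$, where $F$ is an operator on $\ell^2(\mathbb Z;\mathbb R^d)$ with $FF^\top=I+\mathbf B_U$ and $\|F-I\|\le L\|\mathbf B\|$. The entries $\xi_{a,t}$ are i.i.d. with mean $0$, variance $1$ and $\mathbb E\exp(\xi_{a,t}^2/L^2)\le2$.

For Gaussian data, iii) only says that $\eta$ has covariance $I+\mathbf B_U$. By Young's inequality, ii) covers the cosine Sobolev balls of smoothness $\alpha$ in time and $\beta$ in frequency whenever $\alpha\beta/(\alpha+\beta)\ge s$.

With $\Psi(\lambda)=\Psi_0\sum_l\psi_le^{-il\lambda}$, the time-varying spectral density is
$$f(u,\lambda)=\frac1{2\pi}\Psi(\lambda)\Big(I+U\sum_lB_l(u)e^{-il\lambda}\,U^\top\Big)\Psi(\lambda)^*.$$
Its time average, the best stationary approximation, is $\bar f=\Psi\Psi^*/(2\pi)$. Thus $\Psi$ is the Wold filter of $\bar f$, and the structural restriction is that only $r$ directions of the corresponding innovations are non-stationary. A structural VAR in which $r$ shocks have time-varying variances is an example. The hypothesis that $f$ does not depend on $u$ becomes
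$$H_0:\ B_k=0\ \text{ for all }k .$$

We define
$$\mathcal B=\sum_kB_k\otimes B_k,\qquad \tau^2=\sum_k\|B_k\|_F^2,\qquad \kappa=\frac Td\,\|\mathcal B\| .$$
The matrix $\mathcal B$ is symmetric and acts on $r\times r$ matrices by $M\mapsto\sum_kB_kMB_k^\top$. Since $\tau^2=\langle I,\mathcal BI\rangle$, we have
$$\tau^2/r\le\|\mathcal B\|\le\tau^2. \tag{2.1}$$
For $r=1$ the index is a rescaled $L^2$-distance from stationarity:
$$\kappa=\frac{T}{2\pi d}\int_0^1\!\int_{-\pi}^{\pi}\big\|\bar f^{-1/2}(f-\bar f)\bar f^{-1/2}\big\|_F^2\,d\lambda\,du .$$

## 3 Testing for stationarity

### 3.1 The test statistic $\hat D_T$

The test uses the following numbers, which depend on $d$ and $T$ only:
$$\omega=e^{\sqrt{\log\nu}},\quad K=\lfloor\nu/\omega\rfloor,\quad m=\lceil\log\nu\rceil,\quad p=\lceil\nu^{1/10}\rceil,\quad t_0=K+p .$$
Let $\mathcal K=\{k:[k]\le K\}$. This set contains all combinations of a time and a frequency resolution with product at most $K$, so no window length has to be selected.

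**Algorithm 3.1.**

(1) Fit a VAR($p$) model by least squares. Let $\hat\Sigma$ be the empirical second moment matrix of the residuals, and let $\hat\eta_t$, $t>p$, be the residuals multiplied by $\hat\Sigma^{-1/2}$.

(2) For $(j,l)\in\mathcal K$ with $l\ge0$ compute
$$\hat Y_{j,l}=\frac1{\sqrt{dT}}\sum_{t=t_0+1}^Te_j(u_t)\,\hat\eta_t\hat\eta_{t-l}^\top,\qquad \hat Y_{j,-l}=\hat Y_{j,l}^\top .$$

(3) Maximize over orthonormal $v_1,\dots,v_m\in\mathbb R^d$ and probability vectors $\mu\in\mathbb R^m$, with $0/0=0$:
$$\hat D_T^2=\max_{v,\mu}\sum_{x,y=1}^m\frac{2\mu_x\mu_y}{\mu_x+\mu_y}\sum_{k\in\mathcal K}(v_x^\top\hat Y_kv_y)^2 . \tag{3.1}$$
For a maximizer put $\hat V=(\sqrt{\mu_1}v_1,\dots,\sqrt{\mu_m}v_m)$.

(4) Reject $H_0$ if $\hat D_T>2+1/m$.

The inner sum in (3.1) measures the time variation of the cross-spectrum of two projections of the residuals. The harmonic means are the weights for which the critical value does not depend on $m$.

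**Theorem 3.2.** *Let Assumption 2.1 hold.*

*a) Under $H_0$ we have $\hat D_T\to2$ in probability and $\mathbb P(\hat D_T>2+1/m)\to0$.*

*b) Suppose that $\kappa\ge1+\varepsilon$ for a fixed $\varepsilon>0$ and that*
$$\sum_{k\notin\mathcal K}\|B_k\|_F^2=o(\tau^2). \tag{3.2}$$
*Then $\mathbb P(\hat D_T\ge2+c\sqrt\kappa)\to1$ for some $c=c(\varepsilon,r)>0$.*

*c) Under the conditions of b),*
$$\|\hat V^\top\hat\Sigma^{-1/2}\Psi_0U\|_F\ge\frac{\hat D_T-2}{\hat D_T+2}-o_P(1).$$

The limit in a) involves neither the dynamics nor a fourth cumulant, so no resampling is needed. Condition (3.2) holds for every fixed profile multiplied by an amplitude depending on $T$.

In c), $\hat\Sigma^{-1/2}\Psi_0U$ gives the non-stationary directions in the coordinates of the residuals, and $\|\hat V\|_F=1$. The overlap therefore stays away from zero, and it tends to one if $\kappa\to\infty$. A random guess has an overlap of order $d^{-1/2}$.

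### 3.2 Optimality of the test

Let $dU$ denote the uniform distribution of $U$. Let $\mathbb E_U$ refer to the alternative, and $\mathbb E_0$ to the null hypothesis with the same filter $\Psi$.

**Theorem 3.3.** *Let Assumption 2.1 hold with Gaussian $\xi$.*

*a) Suppose that $\kappa\le1-\varepsilon$ for a fixed $\varepsilon>0$. Let $\phi$ be a test and $V$ a matrix-valued estimator with $\|V\|_F\le1$. Both may use $\Psi$ and $(B_k)$. Then, for large $T$,*
$$\int\mathbb E_U\phi\,dU\le C(\mathbb E_0\phi)^{1/2},\qquad\int\mathbb E_U\|V^\top U\|_F^2\,dU\le Cd^{-1/2},$$
*where $C=C(\varepsilon,r)$.*

*b) Suppose that $d\le T^a$ with $a<1/(2s+1)$. Then there are $c>0$ and a mixture of alternatives with $\kappa=T^c$ whose total variation distance from the null distribution tends to $0$.*

For $x>0$ define the minimax risk
$$R_T(x)=\inf_\phi\Big\{\sup_{H_0}\mathbb E\phi+\sup_{\kappa\ge x}\mathbb E(1-\phi)\Big\},$$
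where the suprema run over all models satisfying Assumption 2.1.

**Corollary 3.4.**

*a) If $d\ge T^a$ with $a>1/(2s+1)$ and $d=o(T)$, then*
$$\lim_{T\to\infty}R_T(x)=0\ \text{ for }x>1,\qquad\liminf_{T\to\infty}R_T(x)>0\ \text{ for }x<1 .$$
*The first limit is attained by Algorithm 3.1, which does not use $r$, $s$ or $L$.*

*b) If $d\to\infty$ and $d\le T^a$ with $a<1/(2s+1)$, then $R_T(T^c)\to1$ for some $c>0$.*

**Remark 3.5.** For $r\ge2$ the boundary is in general not the eigenvalue threshold of any single contrast. Let the non-zero coefficients be
$$B_{1,0}=\rho\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad B_{2,0}=\rho\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
Every normalized linear combination has norm $\rho$, which corresponds to the classical threshold $T\rho^2/d=1$. But $\kappa=2T\rho^2/d$, so our test needs only half as many observations.

## 4 Scope and possible extensions

**Proportional growth.** If $d/T$ has a positive limit, an unknown $\Psi_0$ already moves the threshold of the two-sample problem [see Johnstone and Onatski (2020)]. We therefore do not expect the boundary $\kappa=1$ to extend beyond $d=o(T)$.

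**Other alternatives.** We do not treat growing $r$, jumps in time, or the critical case $\kappa=1$. In the regime of Corollary 3.4 b) we prove only a lower bound.

**Implementation.** The results concern statistical limits. The maximization (3.1) is not convex, and we do not claim a polynomial-time algorithm. The numbers $K$, $m$ and $p$ are chosen for the asymptotic theory, and finite sample behaviour has not been studied.

## 5 Appendix

Below, $T$ is large, and $C,c>0$ are constants depending only on $r,s,L,\varepsilon$ which may change from line to line. Fixed powers of $m$ and $\log\nu$ are absorbed into $\omega^{-c}$. With $\bar k=|\mathcal K|$ we have
$$\bar k\le C\nu\omega^{-1}\log\nu,\qquad t_0\le C\nu/\omega,\qquad\nu^2\le T,\qquad\bar k/d+\bar kd/T\le\omega^{-c}.$$
Multiplying the data by an invertible matrix multiplies $\hat\eta_t$, $\hat V$ and $\hat\Sigma^{-1/2}\Psi_0U$ by one and the same orthogonal matrix. We may therefore assume $\Psi_0=I$.

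### 5.1 Preliminaries

The vectors $(1)_{t\le T}$ and $(e_j(u_t))_{t\le T}$, $1\le j<T$, are orthonormal for the inner product $T^{-1}\sum_t$. Let $\tilde B_{j,l}$, $0\le j<T$, be the coefficients of $(B_l(u_t))_{t\le T}$ in this basis. Put $\tilde B_{j,l}=0$ for $j\ge T$ and $B_{0,l}=0$.

**Lemma 5.1.**

*a) $\sum_l(1+|l|)\sup_u\|B_l(u)\|_F^2\le C$ and $\sum_{j\ge0,l}\|\tilde B_{j,l}-B_{j,l}\|_F^2\le C/T$.*

*b) $\|\mathbf B\|_F^2\le C(1+\kappa)d$ and $\|\sum_{t,t'}\mathbf B_{t,t'}\otimes\mathbf B_{t,t'}-T\mathcal B\|\le C(1+\sqrt{\kappa d})$.*

*c) $\|\mathbf B\|\le C\min\{1,(1+\sqrt\kappa)\nu^{-c}\}$.*

*Proof.* a) The first bound follows from the Cauchy–Schwarz inequality in $j$, because $2s>1$. For the second, note that $e_{2nT\pm j}(u_t)=(-1)^ne_j(u_t)$ and $e_{(2n-1)T}(u_t)=0$. Hence, for $j<T$,
$$\|\tilde B_{j,l}-B_{j,l}\|_F\le\sum_{n\ge1}\big(\|B_{2nT-j,l}\|_F+\|B_{2nT+j,l}\|_F\big).$$
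The Cauchy–Schwarz inequality in $n$ and Assumption 2.1 ii) bound the sum of squares by $CT^{-2s}$. The same bound holds for the indices $j\ge T$.

b) By Parseval's identity, $\sum_l\sum_{t=1}^TB_l(u_t)\otimes B_l(u_t)=T\sum_{j,l}\tilde B_{j,l}\otimes\tilde B_{j,l}$, and likewise for squared norms. The matrix $\mathbf B$ omits only the terms with $t\le|l|$, which contribute at most $C$. Now use a) and (2.1).

c) We have $\|\mathbf B\|\le\sqrt2\sum_k\|B_k\|_F$. Splitting this sum at $[k]=x$ gives the bound $C(\tau x+x^{-c})$. Take $x=\tau^{-1/2}$ and use $\tau^2\le\min(L^2,r\kappa/\nu)$. $\square$

We regard sequences of vectors as matrices with $d$ rows. For $k=(j,l)\in\mathcal K$, let $A_k$ have the entry $e_j(u_{\max(t,t')})$ at $(t,t')$ if $t-t'=l$ and $t_0<\max(t,t')\le T$, and zero otherwise. Then $A_{k^*}=A_k^\top$. For unit vectors $\gamma,\gamma'\in\mathbb R^{\mathcal K}$, the matrices $A_\gamma=\sum_k\gamma_kA_k$ satisfy
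$$\|A_\gamma\|_F^2\le T,\qquad\|A_\gamma\|^2\le2\bar k,\qquad|T^{-1}\langle A_\gamma,A_{\gamma'}\rangle-\gamma^\top\gamma'|\le2Kt_0/T\le\omega^{-c}. \tag{5.1}$$
Put
$$Q_k(\zeta,\zeta')=(dT)^{-1/2}\zeta A_k\zeta'^\top,\qquad Q^\circ=Q-\mathbb EQ,\qquad \|Y\|_\diamond=\sup_{|v|=|w|=1}\Big(\sum_{k\in\mathcal K}(v^\top Y_kw)^2\Big)^{1/2}.$$

Let $\zeta$ and $\zeta'$ be images of one array of independent, centered, uniformly sub-Gaussian variables under operators of norm at most $\sigma$ and $\sigma'$. The Hanson–Wright inequality [Rudelson and Vershynin (2013)] states that, for unit vectors $v,w$, a finitely supported matrix $A$ and $n\ge1$,
$$\|v^\top(\zeta A\zeta'^\top-\mathbb E\,\zeta A\zeta'^\top)w\|_{L^n}\le C\sigma\sigma'(\sqrt n\|A\|_F+n\|A\|). \tag{5.2}$$
The supremum of a multilinear form over at most three unit spheres of dimension at most $d$ is bounded by twice its maximum over $C^d$ points. Such a supremum therefore costs only a constant factor in $L^d$. So (5.2) with $n=d$ also holds for the operator norm, and by (5.1)
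$$\big\|\,\|Q^\circ(\zeta,\zeta')\|_\diamond\big\|_{L^d}\le C\sigma\sigma'. \tag{5.3}$$
We repeatedly use $\mathbb P(|Z|>e\|Z\|_{L^n})\le e^{-n}$.

For an array $Y=(Y_k)_{k\in\mathcal K}$ with $Y_{k^*}=Y_k^\top$, let $N(Y)^2$ be the maximum in (3.1), so that $\hat D_T=N(\hat Y)$. Bounding harmonic by arithmetic means gives
$$N(Y)\le\sqrt m\,\|Y\|_\diamond. \tag{5.4}$$
The letter $W$ always denotes an array of $m\times m$ matrices with $W_{k^*}=W_k^\top$. We write $\|W\|^2=\sum_k\|W_k\|_F^2$ and $S_W=\sum_kW_kW_k^\top$.

**Lemma 5.2.** *We have*
$$N(Y)=\sup\Big\{\sum_k\langle Y_k,VW_kV^\top\rangle:\ V\in\mathbb R^{d\times m},\ \|V\|_F\le1,\ \sum_k\|VW_k\|_F^2\le1\Big\}. \tag{5.5}$$
*In particular, $N$ is a seminorm. Moreover,*
$$(1-m^{-2})^{1/2}N(Y)\le1+\sup_{\|W\|^2\le m^3}\lambda_{\max}\Big(\sum_kW_k\otimes Y_k-S_W\otimes I\Big). \tag{5.6}$$

*Proof.* By the singular value decomposition we may take $V=(\sqrt{\mu_x}v_x)_{x\le m}$. The objective is then $\sum_{k,x,y}\sqrt{\mu_x\mu_y}\,W_{k,xy}\,v_x^\top Y_kv_y$. By the symmetry of $W$, the constraint reads $\sum_{k,x,y}\frac12(\mu_x+\mu_y)W_{k,xy}^2\le1$. The Cauchy–Schwarz inequality gives (5.5), since its extremizer has the required symmetry.

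If $y\in\mathbb R^m\otimes\mathbb R^d$ stacks the columns of $V$, then
$$\sum_k\langle Y_k,VW_kV^\top\rangle=y^\top\Big(\sum_kW_k\otimes Y_k\Big)y,\qquad\sum_k\|VW_k\|_F^2=y^\top(S_W\otimes I)y. \tag{5.7}$$
Replacing $\mu_x$ by $(1-m^{-2})\mu_x+m^{-3}$ reduces the value in (3.1) by at most the factor $1-m^{-2}$. For the new weights, the constraint forces $\|W\|^2\le m^3$. This proves (5.6). $\square$

### 5.2 Removing the dynamics

Put $\beta_k=\sqrt{T/d}\;UB_kU^\top$ for $k\in\mathcal K$.

**Lemma 5.3.** *With probability tending to one, $\|\hat\Sigma-I\|\le\omega^{-c}$ and*
$$\|\hat Y-\beta-Q^\circ(\xi,\xi)\|_\diamond\le C(1+\sqrt\kappa)\,\omega^{-c}.$$

*Proof. Step 1: the autoregression.* Let $x_t$ stack $X_t,\dots,X_{t-p}$, and put $\hat\Gamma=(T-p)^{-1}\sum_{t>p}x_tx_t^\top$. Let $\Gamma$ be the covariance matrix of $x_t$ when $\mathbf B=0$. Its eigenvalues lie in $[L^{-2},L^2]$.

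By (5.2), each block of $\hat\Gamma$ is within $C\sqrt{d/T}$ of its mean in $L^d$. The block $(i,i')$ of $\mathbb E\hat\Gamma-\Gamma$ equals
$$\sum_{n,n'}\psi_nUM_{i+n,i'+n'}U^\top\psi_{n'}^\top,\qquad M_{h,h'}=\frac1{T-p}\sum_{t=p+1}^T\mathbf B_{t-h,t-h'} .$$
The last sum differs from $T\tilde B_{0,h'-h}$ by at most $p+h+h'$ bounded terms. Lemma 5.1 a) gives $\|M_{h,h'}\|\le C\{T^{-1/2}+(p+h+h')/T\}$. A union bound now yields $\|\hat\Gamma-\Gamma\|\le Cp\nu^{-1/2}$ with probability tending to one.

Let $P=(I,a_1,\dots,a_p)$, and let $\hat P$ be the block row for which $\hat Px_t$ is the least squares residual. The normal equations read $\hat P\hat\Gamma=(\hat\Sigma,0,\dots,0)$. From $\eta_t=\sum_ia_iX_{t-i}$ we get $P\Gamma=(I,0,\dots,0)+O(p^{-2})$ in operator norm. Hence
$$(\hat P-P)\hat\Gamma=(\hat\Sigma-I,0,\dots,0)+O(p^{-2}+p\nu^{-1/2}).$$
The first block of $\hat P-P$ vanishes, and the lower right $pd\times pd$ part of $\hat\Gamma$ has a bounded inverse. So $\|\hat P-P\|$ and $\|\hat\Sigma-I\|$ are $O(p^{-2}+p\nu^{-1/2})$. The blocks $\hat a_i$ of $\hat\Sigma^{-1/2}\hat P$ therefore satisfy
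$$\sum_{i=0}^p\|\hat a_i-a_i\|\le C\nu^{-1/10}. \tag{5.8}$$

*Step 2: replacing $\hat\eta$ by $\eta$.* Let $Q^{ii'}$ be $Q$ evaluated at the shifted sequences $(X_{t-i})_t$ and $(X_{t-i'})_t$. We first bound its mean.

Since $\sum_{t=1}^Te_j(u_t)=0$, the stationary part of the covariance enters only through the omitted terms $t\le t_0$. The autocovariances are summable, so this part has $\diamond$-norm at most
$$Ct_0\sqrt{K/(dT)}\le C\omega^{-1/2}. \tag{5.9}$$
The remaining part is an absolutely summable combination of arrays $(dT)^{-1/2}\sum_{t,t'}(A_k)_{tt'}U\mathbf B_{t-h,t'-h'}U^\top$. By the first inequality in (5.1) and duality, each has $\diamond$-norm at most $d^{-1/2}\|\mathbf B\|_F$.

Together with (5.3) and Lemma 5.1, this shows that $\|Q^{ii'}\|_\diamond$ is bounded in $L^d$ by $C(1+\sqrt\kappa)$, uniformly in $i,i'\ge0$. Now
$$\hat Y=\sum_{i,i'\le p}\hat a_iQ^{ii'}\hat a_{i'}^\top,\qquad Q(\eta,\eta)=\sum_{i,i'\ge0}a_iQ^{ii'}a_{i'}^\top .$$
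For $i,i'\le p$ we use (5.8) and a union bound. For the other terms we use $\sum_{i>p}\|a_i\|\le Lp^{-2}$ and Markov's inequality. Thus $\|\hat Y-Q(\eta,\eta)\|_\diamond\le C(1+\sqrt\kappa)\nu^{-1/10}$ with probability tending to one.

Only (5.8) was used here about the estimated filter, so it need not be independent of the data.

*Step 3: replacing $\eta$ by $\xi$.* The difference $\mathbb EQ(\eta,\eta)-\beta$ has three parts:

- the stationary part, bounded by (5.9);
- the omitted terms $B_l(u_t)$ with $t\le t_0$, of $\diamond$-norm at most $C\sqrt{t_0/d}$ by Bessel's inequality;
- the difference between $\tilde B$ and $B$, of $\diamond$-norm at most $Cd^{-1/2}$.

Finally, $Q^\circ(\eta,\eta)-Q^\circ(\xi,\xi)=Q^\circ(\eta-\xi,\eta)+Q^\circ(\xi,\eta-\xi)$. By (5.3) its $\diamond$-norm is at most $C\|F-I\|$ in $L^d$, and Lemma 5.1 c) completes the proof. $\square$

### 5.3 A Gaussian coupling

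Fix $W$. The vectors $(W_{k,xy})_{k\in\mathcal K}$ span a space of dimension $h\le m^2$ which is invariant under $k\mapsto k^*$. Choose an orthonormal basis $\gamma^1,\dots,\gamma^h$ of this space with $\gamma^i_{k^*}=\epsilon_i\gamma^i_k$, where $\epsilon_i=\pm1$. Put
$$W^i=\sum_k\gamma^i_kW_k,\qquad A^i=A_{\gamma^i},\qquad Q^i=\sum_k\gamma^i_kQ_k^\circ(\xi,\xi).$$
Transposition multiplies each of these matrices by $\epsilon_i$, and
$$\sum_kW_k\otimes Q^\circ_k(\xi,\xi)=\sum_iW^i\otimes Q^i,\qquad S_W=\sum_iW^iW^{i\top}.$$
Let $G^1,\dots,G^h$ be independent, with $G^i$ distributed as $(Z+\epsilon_iZ^\top)/\sqrt{2d}$ for a $d\times d$ matrix $Z$ of standard normal variables. Put $q=d/\sqrt\omega$.

**Lemma 5.4.** *There is a coupling such that $\max_i\|Q^i-G^i\|$ has $L^q$-norm at most $C\omega^{-c}$.*

*Proof.* By Skorokhod's embedding we may write $\xi_{a,t}=b_{a,t}(\vartheta_{a,t})$ for $1\le t\le T$. Here the pairs of a Brownian motion $b_{a,t}$ and a stopping time $\vartheta_{a,t}$ are i.i.d., with $\mathbb E\vartheta=1$ and $\mathbb E\vartheta^2\le C$.

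Let $M(x)$ be the $d\times T$ matrix with entries $b_{a,t}(x\wedge\vartheta_{a,t})$. These entries are conditional expectations of the $\xi_{a,t}$ and hence uniformly sub-Gaussian. Their variance is $g(x)=\mathbb E(x\wedge\vartheta)$, and $g'(x)=\mathbb P(\vartheta>x)$. We stop at $x_0=\omega^{c_0}$, where $c_0>0$ is a small constant fixed in Step 2.

*Step 1: replacing $\xi$ by $M(x_0)$.* The entries of $\rho=\xi-M(x_0)$ have variance $1-g(x_0)\le C/x_0$. For unit vectors $v,w$, put $y_t=v^\top\rho_t$, and let $z_t$ be $w^\top\xi_t$ or $w^\top M_t(x_0)$. The pairs $(y_t,z_t)$ are independent, centered and sub-Gaussian. Interpolation between $L^2$ and $L^{16}$ gives $\|y_t\|_{L^8}\le Cx_0^{-c}$. We bound the centered form $y^\top Az$ for $A=A^i$.

A centered sub-exponential variable $\zeta$ satisfies $\mathbb Ee^{\lambda\zeta}\le\exp(C\lambda^2\|\zeta\|_{L^4}^2)$ for $|\lambda|\le c$. Hence the diagonal part has $L^d$-norm at most $C(x_0^{-c}\sqrt d\|A\|_F+d\|A\|)$.

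Let $A'$ be the off-diagonal part of $A$. By decoupling [de la Peña and Giné (1999), Theorem 3.1.1], replacing $z$ by an independent copy costs a constant factor in $L^d$. Conditioning on $y$ then gives
$$\|y^\top A'z\|_{L^d}\le C\sqrt d\,\big\|\,|A'^\top y|\,\big\|_{L^d}.$$
The variable $|A'^\top y|^2$ has mean at most $CT/x_0$. By (5.1) and the Hanson–Wright inequality, it is within $CT\omega^{-c}$ of its mean in $L^d$.

After taking the supremum over $v$ and $w$, we see that the replacement changes $Q^i$ by at most $C\omega^{-c}$ in $L^d$.

*Step 2: the off-diagonal entries.* Let $\mathcal E$ be the Euclidean space of $h$-tuples $H=(H^i)$ of $d\times d$ matrices with zero diagonal and $H^{i\top}=\epsilon_iH^i$. Let $Z(x)\in\mathcal E$ consist of the off-diagonal parts of $T^{-1/2}M(x)A^iM(x)^\top$. Distinct rows of $M$ are independent, so Itô's formula gives $dZ=D(x)\,db$, where
$$(D^\top H)_{a,t}=\frac2{\sqrt T}\,1\{x<\vartheta_{a,t}\}\sum_i\sum_{a'\ne a}H^i_{aa'}(MA^{i\top})_{a',t}.$$
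Let $\Delta_a$ be the diagonal matrix of the indicators $1\{x<\vartheta_{a,t}\}$, $t\le T$. Let $M_{-a}$ be $M$ without row $a$, and let $H^i_a$ be row $a$ of $H^i$ without its diagonal entry. Then
$$|D^\top H|^2=4\sum_a\sum_{i,i'}H^i_aJ_a^{ii'}H_a^{i'\top},\qquad J_a^{ii'}=T^{-1}M_{-a}A^{i\top}\Delta_aA^{i'}M_{-a}^\top .$$

The matrices $\Delta_a$ and $M_{-a}$ are independent. Applying (5.2) conditionally on $\Delta_a$ shows that $J_a^{ii'}$ is within $C\sqrt{\bar kd/T}$ of $g(x)T^{-1}\operatorname{tr}(A^{i\top}\Delta_aA^{i'})I$ in $L^d$. By Hoeffding's inequality, $T^{-1}\operatorname{tr}(A^{i\top}\Delta_aA^{i'})$ is within the same distance of $g'(x)T^{-1}\langle A^i,A^{i'}\rangle$. The maximum over $a$ costs the factor $d^{1/d}\le2$. With (5.1) we obtain, uniformly in $x$,
$$\delta(x):=\|DD^\top-4gg'I\|,\qquad\|\delta(x)\|_{L^d}\le C\omega^{-c_1}.$$
The constant $c_1>0$ does not depend on $c_0$, and we take $c_0=c_1/2$.

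Since $\dim\mathcal E\le dT$, there is a measurable polar decomposition $D=(DD^\top)^{1/2}O$ with $OO^\top=I$. By Lévy's characterization, $\tilde b=\int O\,db$ is a standard Brownian motion in $\mathcal E$. Consequently
$$Z'=\int_0^{x_0}2\sqrt{gg'}\,d\tilde b$$
is Gaussian with covariance $2g(x_0)^2I$. We use $Z'/(g(x_0)\sqrt d)$ as the off-diagonal part of $(G^i)$ and add independent diagonals.

Because $\|(DD^\top)^{1/2}-2\sqrt{gg'}I\|^2\le\delta$, the variable $\langle H,Z(x_0)-Z'\rangle$ is a stochastic integral with quadratic variation at most $|H|^2\int_0^{x_0}\delta(x)\,dx$. For continuous martingales the Burkholder–Davis–Gundy constant in $L^d$ is $O(\sqrt d)$. So this variable has $L^d$-norm at most $C\sqrt d\,|H|\,\omega^{-c_1/4}$.

Take for $H$ the projection onto $\mathcal E$ of the tuple with $vw^\top$ in position $i$ and zeros elsewhere, and take the supremum over $v$ and $w$. This bounds $d^{-1/2}\|Z^i(x_0)-Z'^i\|$ by $C\omega^{-c}$ in $L^d$. The factor $1/g(x_0)=1+O(1/x_0)$ causes an error of the same form.

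*Step 3: the diagonals.* By (5.2), each diagonal entry of the centered matrix $(dT)^{-1/2}M(x_0)A^iM(x_0)^\top$ has $L^q$-norm at most $C\sqrt{q/d}=C\omega^{-1/4}$. The same holds for $G^i$. Since $q\ge\sqrt d$, the maximum over all diagonal entries costs only a constant factor. $\square$

### 5.4 Proof of Theorem 3.2

Let $\ell_1,\ell_2,\dots$ be the creation operators on the full Fock space with vacuum $\Omega$, so that $\ell_i^*\ell_{i'}=\delta_{ii'}$. We use the following result of Bandeira et al. (2023, Section 2.1).

*Let $H=H_0+\sum_ng_nH_n$ be of size $n_1$, with self-adjoint $H_n$ and independent standard normal $g_n$. Put $\sigma^2=\|\sum_{n\ge1}H_n^2\|$, and let $v^2$ be the norm of the covariance matrix of the entries of $H$. Then, with probability at least $1-e^{-q}$,*
$$\lambda_{\max}(H)\le\max\operatorname{sp}(H_{\rm free})+C\{(v\sigma)^{1/2}(\log n_1)^{3/4}+v\sqrt q\},$$
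*where $H_{\rm free}=H_0\otimes1+\sum_{n\ge1}H_n\otimes(\ell_n+\ell_n^*)$.*

The operator $\Lambda=\sum_{n\ge1}H_n\otimes\ell_n$ satisfies $\Lambda+\Lambda^*\le1+\Lambda^*\Lambda$. Hence
$$\max\operatorname{sp}(H_{\rm free})\le1+\lambda_{\max}\Big(H_0+\sum_{n\ge1}H_n^2\Big).$$

**Proof of part a).** Fix $W$ with $\|W\|^2\le m^3$ and take $H=\sum_iW^i\otimes G^i-S_W\otimes I$. Since $\mathbb EG^iG^{i\top}=(1+\epsilon_i/d)I$, we have $\sum_{n\ge1}H_n^2\le(1+1/d)S_W\otimes I$. Moreover, $\sigma^2\le2m^3$ and $v^2\le2m^3/d$. The inequality above and Lemma 5.4 give
$$\lambda_{\max}\Big(\sum_kW_k\otimes Q_k^\circ(\xi,\xi)-S_W\otimes I\Big)\le1+C\omega^{-c} \tag{5.10}$$
with probability at least $1-2e^{-q}$.

The ball $\|W\|^2\le m^3$ has an $\omega^{-1}$-net with at most $(3m^{3/2}\omega)^{\bar km^2}=e^{o(q)}$ points. On this ball the left side of (5.10) is Lipschitz in $W$ with constant $m\|Q^\circ(\xi,\xi)\|_\diamond+2m^{3/2}$, which (5.3) controls. So (5.10) holds for all these $W$ simultaneously, with probability tending to one.

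By (5.6), (5.4) and Lemma 5.3, we conclude that under both hypotheses
$$N(\hat Y-\beta)\le2+Cm^{-2}+C\sqrt\kappa\,\omega^{-c} \tag{5.11}$$
with probability tending to one. Under $H_0$ this gives $\mathbb P(\hat D_T>2+1/m)\to0$.

Conversely, $\hat D_T\ge\|\hat Y_{1,0}\|$. Under $H_0$, Lemmas 5.3 and 5.4 show that $\hat Y_{1,0}$ is within $o_P(1)$ of a GOE matrix, whose norm tends to $2$.

**Proof of part b).** Let $\mathcal B_{\mathcal K}=\sum_{k\in\mathcal K}B_k\otimes B_k$. By (3.2) and (2.1), $\|\mathcal B_{\mathcal K}\|/\|\mathcal B\|\to1$. For every $n$,
$$\operatorname{tr}\mathcal B_{\mathcal K}^n=\sum_{k_1,\dots,k_n}(\operatorname{tr}B_{k_1}\cdots B_{k_n})^2\ge0 .$$
Large odd $n$ show that $\|\mathcal B_{\mathcal K}\|$ is an eigenvalue of $\mathcal B_{\mathcal K}$. Let $z\in\mathbb R^r\otimes\mathbb R^r$ be a unit eigenvector for it.

Put $\theta=(1+\varepsilon)^{-1/4}$ and $W_k=\theta B_k/\|\mathcal B_{\mathcal K}\|^{1/2}$. We work with these $r\times r$ matrices, which can be padded with zeros because $r\le m$. The operator $\Phi=\sum_iW^i\otimes W^i$ has norm $\theta^2$. Also $h\le r^2$ and $\|S_W\|\le\|W\|^2\le r$. It suffices to prove the claim along subsequences on which $h$ and the $\epsilon_i$ are constant and $W^i$ and $z$ converge. On the Fock space we use their limits.

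Put $c_i=\ell_i+\epsilon_i\ell_i^*$. For each noncommutative polynomial $P$,
$$U^\top P(G^1,\dots,G^h)U\to\langle\Omega,P(c_1,\dots,c_h)\Omega\rangle I_r\quad\text{in probability}. \tag{5.12}$$
Indeed, by orthogonal invariance the mean is $d^{-1}\mathbb E\operatorname{tr}P(G)\,I_r$. It converges by Voiculescu's (1991) theorem, applied to $G^i$ for $\epsilon_i=1$ and to $\sqrt{-1}\,G^i$ for $\epsilon_i=-1$ [see Bandeira et al. (2023), Section 1.3]. The variances are $O(1/d)$ by the Gaussian Poincaré inequality.

Now let $\Lambda=\sum_iW^i\otimes I_r\otimes\ell_i$. Omitting identity factors, we have $\Lambda+\Lambda^*=\sum_iW^i\otimes c_i$ and $\Lambda^*\Lambda=S_W$. The vectors $\Lambda^n(z\otimes\Omega)$ are orthogonal, and
$$|\Lambda^n(z\otimes\Omega)|^2\le\sum_{i_1,\dots,i_n}\|W^{i_1}\cdots W^{i_n}\|_F^2=\langle I,\Phi^nI\rangle\le r\theta^{2n}.$$
Fix $n_0$ with $r\theta^{2n_0+2}\le(\theta-\theta^2)/2$, and put $y=\sum_{n=0}^{n_0}\Lambda^n(z\otimes\Omega)$. Then $|y|^2\le r/(1-\theta^2)$ and
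$$\Big\langle y,\Big(1+S_W-\sum_iW^i\otimes c_i\Big)y\Big\rangle=|(1-\Lambda)y|^2\le1+\frac{\theta-\theta^2}2 .$$

By induction on its length, every word $\ell_{i_1}\cdots\ell_{i_n}\Omega$ equals $P(c)\Omega$ for some polynomial $P$. So $y$ is a finite sum $\sum_\alpha z_\alpha\otimes P_\alpha(c)\Omega$. Define
$$y_T=\sum_\alpha(I_r\otimes P_\alpha(G)U)z_\alpha\in\mathbb R^r\otimes\mathbb R^d,\qquad s_T^2=y_T^\top(S_W\otimes I)y_T .$$
By (5.12), $|y_T|\to|y|$ and $(I_r\otimes U^\top)y_T\to z$ in probability, and
$$y_T^\top\Big(\sum_iW^i\otimes G^i\Big)y_T\ge|y_T|^2+s_T^2-1-\frac{\theta-\theta^2}2-o_P(1).$$
By the choice of $z$, the signal contributes
$$y_T^\top\Big(\sum_kW_k\otimes\beta_k\Big)y_T=\theta\sqrt\kappa\,(1+o_P(1)).$$
Note that $\theta\sqrt\kappa-1\ge(\theta-\theta^2)\sqrt\kappa$. We add the last two displays and apply Lemmas 5.3 and 5.4. With probability tending to one,
$$y_T^\top\Big(\sum_kW_k\otimes\hat Y_k\Big)y_T\ge2|y_T|s_T+\frac{\theta-\theta^2}4\sqrt\kappa .$$
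By (5.5) and (5.7), the left side is at most $\hat D_T|y_T|s_T$. Since $|y_T|s_T\le r^{3/2}/(1-\theta^2)+o_P(1)$, part b) follows.

**Proof of part c).** Let $(\hat V,\hat W)$ attain (5.5) for $\hat Y$. Put $n_T=N(\hat Y-\beta)$ and $\varrho=\|U^\top\hat V\|_F$. If $\varrho>0$, the pair $(UU^\top\hat V/\varrho,\ \varrho\hat W)$ is feasible in (5.5). As $\beta_k=UU^\top\beta_kUU^\top$, we get in all cases
$$\hat D_T\le n_T+\sum_k\langle\beta_k,\hat V\hat W_k\hat V^\top\rangle\le n_T+\varrho N(\beta)\le n_T+\varrho(\hat D_T+n_T).$$
By (5.11) and part b), $n_T\le2+o_P(\hat D_T)$. Since $\|\hat\Sigma-I\|\to0$ in probability, the claim follows. $\square$

### 5.5 Proof of Theorem 3.3

The data are a function of $\eta$, and outside $1\le t\le T$ the sequence $\eta$ is independent white noise. We may therefore suppose that $(\eta_1,\dots,\eta_T)\sim\mathcal N(0,I+\mathbf B_U)$ is observed. Let $\mathcal L_U$ be its likelihood ratio with respect to $\mathcal N(0,I)$. For symmetric matrices $E,E'$ of norm less than $1/2$, Gaussian integration gives
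$$\mathbb E_0\Big[\frac{d\mathcal N(0,I+E)}{d\mathcal N(0,I)}\,\frac{d\mathcal N(0,I+E')}{d\mathcal N(0,I)}\Big]=\det(I-EE')^{-1/2}. \tag{5.13}$$

For independent uniform $U$ and $U'$, the matrix $R=U^\top U'$ has a density proportional to $\det(I-R^\top R)^{(d-2r-1)/2}$ on $\{\|R\|<1\}$ [Eaton (1989), Chapter 7]. By dominated convergence, the normalizing constant is asymptotic to $(d/2\pi)^{r^2/2}$. Hence $Z=\sqrt dR$ has a density bounded by
$$C\exp\Big\{-\frac{d-2r-1}{2d}\|Z\|_F^2\Big\}. \tag{5.14}$$

**Proof of part a).** By Lemma 5.1, $\|\mathbf B\|\to0$ and $\|\mathbf B\|_F^2\le Cd$. Put $H=\mathbf B(I\otimes R)\mathbf B(I\otimes R^\top)$. Then (5.13) yields
$$\log\mathbb E_0\mathcal L_U\mathcal L_{U'}=\sum_{n\ge1}\frac{\operatorname{tr}H^n}{2n}.$$
By Lemma 5.1 b),
$$\operatorname{tr}H=\sum_{t,t'}\langle R,\mathbf B_{t,t'}R\mathbf B_{t,t'}^\top\rangle\le(\kappa+o(1))\,d\,\|R\|_F^2 .$$
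The terms with $n\ge2$ add up to at most
$$C\|H\|_F^2\le C\|\mathbf B\|^2\|\mathbf B\|_F^2\|R\|_F^2=o(d)\|R\|_F^2 .$$
Thus $\mathbb E_0\mathcal L_U\mathcal L_{U'}\le\exp\{(1-\varepsilon/2)\|Z\|_F^2/2\}$ for large $T$. Now (5.14) gives
$$\mathbb E_0\Big(\int\mathcal L_U\,dU\Big)^2\le C,\qquad\mathbb E_0\Big\|\int\mathcal L_UUU^\top dU\Big\|_F^2=\iint\|R\|_F^2\,\mathbb E_0\mathcal L_U\mathcal L_{U'}\,dU\,dU'\le\frac Cd .$$
Both assertions follow from the Cauchy–Schwarz inequality. For the second we use $\|V^\top U\|_F^2=\langle VV^\top,UU^\top\rangle$ and $\|VV^\top\|_F\le1$.

**Proof of part b).** It suffices to consider $r=1$. Since $a<1/(2s+1)<1/2$, we can choose $c>0$ such that $\kappa=T^c$ satisfies
$$\kappa^{4s+1}d^{2s+1}=o(T),\qquad\kappa^4d^2=o(T).$$
Put $\tau^2=\kappa d/T$ and $J=\lceil\kappa^2d\rceil$. Let $B_{j,0}=\tau\varsigma_j/\sqrt J$ for $j\le J$, with independent random signs $\varsigma_j$, and let all other coefficients vanish. Take $U$ uniform.

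Assumption 2.1 ii) holds because $\tau^2J^{2s}\to0$. Moreover, $\sup_uB_0(u)^2\le2\tau^2J=o(1/\kappa)$ and $\sum_tB_0(u_t)^2=\kappa d$. For two independent draws from this prior, (5.13) equals
$$\prod_t\big(1-R^2B_0(u_t)B_0'(u_t)\big)^{-1/2}\le\exp\Big\{\frac{\kappa dR^2}{2J}\sum_j\varsigma_j\varsigma_j'+o(d)R^4\Big\},$$
where $B_0'$ denotes the second draw. Averaging over the signs bounds this by
$$\exp\{\kappa^2d^2R^4/(8J)+o(d)R^4\}\le\exp(dR^4/4).$$
We have $dR^4=Z^4/d\le Z^2$. By (5.14) and dominated convergence, the second moment of the mixture likelihood ratio tends to $1$. This proves the claim. $\square$

### 5.6 Proof of Corollary 3.4

Suppose that $d\ge T^a$ with $a>1/(2s+1)$ and that $\kappa\ge1$. Then $\tau^2\ge d/T$, while the left side of (3.2) is at most $L^2K^{-2s}$. Since $K=\nu^{1-o(1)}$ and $s>1/2$, we have $K^{2s}d/T\to\infty$, whether $\nu=d$ or $\nu=T/d$. So (3.2) holds.

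Theorem 3.2 applies to arbitrary sequences of models, so both error probabilities of Algorithm 3.1 tend to zero uniformly when $x>1$.

For $x<1$, apply Theorem 3.3 a) to a model with a single non-zero coefficient $B_{1,0}$ and $\kappa=x$. The risk of a test of size $\alpha$ is then at least $\alpha+(1-C\sqrt\alpha)_+$, which is bounded away from zero. Part b) follows from Theorem 3.3 b). $\square$
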